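\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Example}[thm]{Example}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{example}{\begin{Example}\rm}{\end{Example}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\done}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{\noindent{\bf Proof.}}{\done}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cO}{{\mathcal O}}
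\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\begin{center}
{\Large\bf Zimmer's Conjecture for\\[2mm]
Compact {\boldmath$p$}-adic Manifolds}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove the $p$-adic counterpart of Zimmer's conjecture for $\SL_n(\Z)$,
$n\geq 3$: every action by $C^1$-diffeomorphisms on a compact $p$-adic
manifold of dimension less than $n-1$ factors through a finite group.
The same holds, in dimensions below the real rank, for each lattice with the
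congruence subgroup property in a simple Lie group of higher rank.
If a measure of full support is preserved, we obtain the optimal dimension
bound for every type. In arbitrary dimension, we show that each ergodic
invariant measure of such a lattice is isomorphic to Haar measure on a
homogeneous space of a compact $p$-adic Lie group.
\end{abstract}

{\footnotesize\noindent{\em Classification}: 37C85 (Primary)
22E40, 22D55, 26E30, 37P20 (Secondary)\\[3mm]
{\bf Contents}\\[1.5mm]
1. Introduction and statement of main results\dotfill\pageref{secintro}\\
2. Preliminaries and notation\dotfill\pageref{secprel}\\
3. Almost invariant partitions\dotfill\pageref{secpart}\\
4. Structure of invariant measures\dotfill\pageref{secstruc}\\
5. Construction of invariant measures\dotfill\pageref{secexist}\\
6. Finite orbits and finite actions\dotfill\pageref{secfin}\\
7. Sharpness of the hypotheses\dotfill\pageref{secex}}

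\section{Introduction and statement of main results}\label{secintro}
Zimmer's conjecture predicts that a lattice in a simple Lie group of higher
rank can act on a compact manifold of small dimension only through a finite
group. For real manifolds, Brown, Fisher and Hurtado proved it for a large
class of lattices, including $\SL_n(\Z)$ (see \cite{BF1}, \cite{BF2}).
The same problem arises for manifolds over $\Q_p$, on which arithmetic groups
also act naturally. Cantat and Xie \cite{CaX} treated actions on the polydisc
$\Z_p^d$ by globally convergent power series with integral coefficients.
Such maps are isometries. A general diffeomorphism of a compact $p$-adic
manifold can be far from isometric, even if it is analytic. For example,
\[
\Z_p^2\to\Z_p^2,\qquad (i+px,y)\mapsto (x,i+py)\qquad (0\leq i<p)
\]
has positive entropy. This article deals with arbitrary diffeomorphisms,
which need only be of class $C^1$.

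\head{Definitions and main results.}
As usual in ultrametric calculus (cf.\ \cite{Sch}), the class $C^1$ is defined
through strict differentiability.

\begin{defn}
A map $f\colon U\to\Q_p^d$ on an open set $U\sub\Q_p^d$ is $C^1$ if, for each
$x\in U$, there is a linear map $f'(x)$ such that
\[
\|f(y)-f(z)-f'(x)(y-z)\|=o(\|y-z\|)\quad\mbox{as $y,z\to x$.}
\]
A \emph{$p$-adic manifold} of dimension $d$ is a Hausdorff space with an atlas
of charts to $\Q_p^d$ whose transition maps are $C^1$.
\end{defn}

Locally analytic maps are $C^1$, so analytic actions on analytic manifolds are
included.

\begin{numba}\label{setting}
Throughout, $G$ is a connected linear real Lie group with simple Lie algebra
and real rank $r\geq 2$, and $\Gamma\sub G$ is a lattice. We assume that
$\Gamma$ acts by $C^1$-diffeomorphisms on a compact $p$-adic manifold $M$ of
dimension $d\geq 1$.

The complexification of $\Lie(G)$ is $\fs$ or $\fs\oplus\fs$ for a complex
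simple Lie algebra~$\fs$. Let $c(G)$ be the least codimension of a proper
subalgebra of $\fs$. It is attained by a parabolic subalgebra, and has the
following well-known values:
\[
\begin{array}{c|cccccccc}
\fs & A_n & B_n,C_n & D_n\;(n\geq 4) & E_6 & E_7 & E_8 & F_4 & G_2\\ \hline
c(G) & n & 2n-1 & 2n-2 & 16 & 27 & 57 & 15 & 5
\end{array}
\]
In particular, $r\leq c(G)$.
\end{numba}

By Margulis' Arithmeticity Theorem \cite{Mar}, a subgroup of finite index in
$\Gamma$ is isomorphic to a subgroup of finite index in $\bG(\cO_\K)$. Here
$\K$ is a number field, and $\bG$ is a simply connected, absolutely almost
simple $\K$-group of the same type as $\fs$.

\begin{defn}
We say that $\Gamma$ has the \emph{congruence subgroup property} (CSP) if the
natural map from the profinite completion of $\bG(\cO_\K)$ to its congruence
completion has finite kernel.
\end{defn}

This is known for all non-uniform lattices in $G$ (see \cite{BMS}, \cite{Ra2})
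and for many uniform ones. Serre conjectured it for all of them
(see \cite{PaR}). Our main result is proved in Section~\ref{secfin}:

\begin{thm}[Finiteness Theorem]\label{main}
In the situation of {\rm\ref{setting}}, assume that $\Gamma$ has the CSP.
Then the action factors through a finite group in each of the following cases:
\begin{itemize}
\item[\rm(a)] $d<r$;
\item[\rm(b)] $d<c(G)$, and $\Gamma$ preserves a Borel probability measure of
full support.
\end{itemize}
\end{thm}

The bound in (b) is optimal for every $\Gamma$ (Example~\ref{exflag}).
Since $r=c(G)$ for $\SL_n(\R)$ and $\SL_n(\C)$, the bound in (a) is optimal for
these groups. Using the action on ${\mathbb P}^{n-1}(\Q_p)$, and its products
with trivial actions, we get:

\begin{cor}
Let $n\geq 3$ and let $p$ be a prime. A subgroup of finite index in $\SL_n(\Z)$
has a $C^1$-action with infinite image on some compact $d$-dimensional $p$-adic
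manifold if and only if $d\geq n-1$.
\end{cor}

Theorem~\ref{main} rests on a description of invariant measures which is valid
in every dimension (see Section~\ref{secstruc}):

\begin{thm}[Structure of Invariant Measures]\label{struc}
In the situation of {\rm\ref{setting}}, let $\nu$ be an ergodic
$\Gamma$-invariant probability measure on $M$.
\begin{itemize}
\item[\rm(a)] There are a profinite group $L$ with an open pro-$p$ subgroup, a
homomorphism $\Gamma\to L$ with dense image and a closed subgroup $H\sub L$
such that $(M,\nu)$ is measurably isomorphic, as a $\Gamma$-space, to $L/H$
with Haar measure.
\item[\rm(b)] If $\Gamma$ has the CSP, then $L$ is a $p$-adic Lie group and
$\dim(L/H)\leq d$.
\end{itemize}
\end{thm}

Conversely, each $L/H$ as in (b) is a compact $p$-adic manifold on which
$\Gamma$ acts analytically. Thus, given the CSP, the theorem determines exactly
which ergodic actions occur in dimension $d$. Part (a) does not need the CSP.
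It shows that every element of $\Gamma$ has entropy $0$ with respect to $\nu$.
Hence the action of $\SL_n(\Z)$ on the real torus has no $p$-adic model, in any
dimension.

The other ingredient, again valid for all lattices, is obtained in
Section~\ref{secexist}:

\begin{thm}[Existence of Invariant Measures]\label{exist}
If $d<r$ in the situation of {\rm\ref{setting}}, then each non-empty closed
$\Gamma$-invariant subset of $M$ carries a $\Gamma$-invariant probability
measure.
\end{thm}

\head{Methods.}
Over $\Q_p$, a diffeomorphism maps small balls exactly as its affine
approximation does. Cocycle superrigidity provides a measurable invariant
family of norms on the tangent spaces. The balls of radius $p^{-k}$ for these
norms therefore form almost invariant partitions, however singular the measure
may be. Property~(T) turns them into invariant finite partitions.

We then apply property (T) a second time, to difference vectors modulo $p^2$.
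This shows that raising a group element to the $p$-th power multiplies its
displacement by exactly $|p|$. The dimension bound in
Theorem~\ref{struc}\,(b) follows from this.

\head{Relations to the literature.}
The closest earlier work is \cite{CaX}. From it we take the use of the CSP to
pass from pro-$p$ groups to $p$-adic Lie groups. For volume-preserving actions
on real manifolds, Zimmer \cite{Zi2} showed that property (T) and a measurable
invariant Riemannian metric force discrete spectrum. Our almost invariant
vectors are an ultrametric version of his. See \cite{Pro} for recent progress
on real manifolds by means of property~(T).

In Section~\ref{secexist} we work with an element in the kernel of all Lyapunov
functionals. This idea is due to Hurtado, and was applied to real $C^1$-actions
by Brown, Damjanovi\'c and Zhang \cite{BDZ}. Proposition~\ref{invpr} is a
$p$-adic form of the invariance principle of Ledrappier, Crauel and
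Avila--Viana (\cite{Led}, \cite{Cra}, \cite{AaV}), for which we give a direct
proof. Lemma~\ref{thurston} adapts Thurston's stability argument \cite{Thu}.
Actions of $p$-adic lattices on \emph{real} manifolds, studied in \cite{GoC},
are a different problem.

\head{Perspectives.}
Two questions are not settled here. The first is whether Theorem~\ref{main}
holds for those uniform lattices whose CSP is unknown. The second is whether
part~(a) extends to the range $r\leq d<c(G)$, which is empty for $\SL_n(\R)$
and $\SL_n(\C)$. By Proposition~\ref{dich}, it would suffice to extend
Theorem~\ref{exist} to that range.

\section{Preliminaries and notation}\label{secprel}
We equip $\Q_p^d$ with the maximum norm. Logarithms, including those in
entropies, are taken to base $p$.

\head{Diffeomorphisms on small balls.}
The manifold $M$ is a finite disjoint union of compact open chart domains.
We may therefore regard it as a compact open subset of $\Z_p^d$. Write
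$B(x,\rho):=\{y\in M\colon\|y-x\|\leq\rho\}$. Each $C^1$-map $f\colon M\to M$
is Lipschitz, and
\begin{equation}\label{liplim}
\Lip(f|_{B(x,\rho)})\ \mbox{ decreases to }\ \|f'(x)\|\quad\mbox{as $\rho\to0$.}
\end{equation}
A \emph{$\Z_p$-lattice} is a compact open subgroup of $\Q_p^d$. There are
countably many of them. We need the following consequence of the ultrametric
inverse function theorem (cf.\ \cite[Theorem 2.4]{Glo}).

\begin{la}\label{ball}
Let $f$ be a $C^1$-diffeomorphism of $M$, let $x\in M$, and let $\Lambda$ be a
$\Z_p$-lattice. Put $\Lambda':=f'(x)\Lambda$. For all large $k$, we have
$f(x+p^k\Lambda)=f(x)+p^k\Lambda'$ and
\[
f(y)-f(z)-f'(x)(y-z)\in p^{k+2}\Lambda'\quad\mbox{for all $y,z\in x+p^k\Lambda$.}
\]
\end{la}
\begin{proof}
The displayed formula is strict differentiability, expressed in the norms with
unit balls $\Lambda$ and $\Lambda'$. It implies that
$f(x+p^k\Lambda)\sub f(x)+p^k\Lambda'$. The same argument for $f^{-1}$ gives
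the opposite inclusion.
\end{proof}

\head{Property (T).}
The group $G$ and its lattices have property (T) (see \cite{BHV}). Hence
subgroups of finite index in $\Gamma$ are finitely generated and have finite
abelianization. Fix a finite symmetric generating set $S\sub\Gamma$. There is
$\kappa>0$ such that, for each vector $\xi$ in a unitary representation of
$\Gamma$, its orthogonal projection $\xi^\Gamma$ to the invariant vectors
satisfies
\begin{equation}\label{kazh}
\|\xi-\xi^\Gamma\|\leq\kappa\max_{\gamma\in S}\|\gamma\xi-\xi\|.
\end{equation}

\head{The suspension.}
Let $X$ be the quotient of $G\times M$ by $(g\gamma,y)\sim(g,\gamma y)$. Then
$G$ acts continuously on $X$ from the left. Let $F\sub G$ be a Borel
fundamental domain for $G/\Gamma$, with normalized Haar measure $m_F$. For
$h\in G$ and $g\in F$, write $hg=(h\cdot g)\,\sigma(h,g)$ with $h\cdot g\in F$
and $\sigma(h,g)\in\Gamma$. Identifying $X$ with $F\times M$, we have
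\[
h(g,y)=(h\cdot g,\,\sigma(h,g)y).
\]
Both $\sigma$ and the derivative $D(h,(g,y)):=\sigma(h,g)'(y)$ are cocycles.

By \cite[\S2]{Sha}, which builds on \cite{LMR}, we can choose $F$ so that the
word length of $\sigma(h,\cdot)$ is integrable for each $h\in G$. Consequently,
\begin{equation}\label{integ}
\int_F\log^+\Lip\sigma(h,g)\,dm_F(g)<\infty\quad\mbox{for all $h\in G$.}
\end{equation}
The next lemma is a standard consequence of Zimmer's cocycle superrigidity.

\begin{la}\label{field}
Let $\nu$ be an ergodic $\Gamma$-invariant probability measure on $M$. Then
there is a measurable family of $\Z_p$-lattices $\Lambda(x)$ such that
$\gamma'(x)\Lambda(x)=\Lambda(\gamma x)$ for all $\gamma\in\Gamma$ and
$\nu$-almost all $x$.
\end{la}
\begin{proof}
The $G$-action on $(X,m_F\otimes\nu)$ is ergodic and measure preserving. We use
two theorems on cocycles over such actions:
\begin{itemize}
\item[(i)] A Zariski dense cocycle into the $\Q_p$-points of a connected almost
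$\Q_p$-simple group is cohomologous to a cocycle into a compact subgroup
\cite[Theorem 5.2.5]{Zi1}.
\item[(ii)] Every cocycle into an amenable group is cohomologous to a cocycle
into a compact subgroup \cite[Theorem 9.1.1]{Zi1}.
\end{itemize}
On a finite ergodic extension $X'$ of $X$, the algebraic hull of $D$ is
connected \cite[\S9.2]{Zi1}. Apply (i) to the simple factors of the hull modulo
its radical. This makes $D$ cohomologous to a cocycle into a compact extension
of a solvable group, and (ii) then makes it cohomologous to a cocycle into a
compact group. A compact subgroup of $\GL_d(\Q_p)$ preserves a $\Z_p$-lattice,
so we get an equivariant family of $\Z_p$-lattices on $X'$. Summing over the
fibres yields an equivariant family $\Lambda$ on $X=F\times M$.

Extend it to $G\times M$ by
$\Lambda(g\gamma,y):=\gamma'(y)^{-1}\Lambda(g,\gamma y)$. The extension is
invariant almost everywhere under each left translation. It is therefore
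almost everywhere a function of $y$ alone, which is the required family.
\end{proof}

\head{The congruence subgroup property.}
The CSP is used only through the following lemma.

\begin{la}\label{csp}
Assume that $\Gamma$ has the CSP. Let $\Gamma\to L$ be a homomorphism with dense
image, where $L$ is a profinite group with an open pro-$p$ subgroup. Then $L$ is
a $p$-adic Lie group, and each proper subalgebra of $\Lie(L)$ has codimension
at least $c(G)$.
\end{la}
\begin{proof}
By the CSP and strong approximation, the profinite completion of $\Gamma$ has
an open subgroup of the form $\prod_\ell K_\ell$. Here $K_\ell$ is compact and
open in $\bG(\K\otimes\Q_\ell)$, and equals $\bG(\cO_\K\otimes\Z_\ell)$ for
almost all primes $\ell$. After shrinking this subgroup, its image in $L$ is an
open pro-$p$ subgroup.

For $\ell\neq p$, the group $K_\ell$ has an open pro-$\ell$ subgroup, so its
image is finite. For almost all $\ell$ the image is trivial. Indeed, $K_\ell$
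is then generated by pro-$\ell$ subgroups, because the rational points of a
simply connected semisimple group over a finite field are generated by
unipotent elements. So the image of $K_p$ is open in $L$. Hence $L$ is a
$p$-adic Lie group, and over $\overline{\Q}_p\cong\C$ its Lie algebra becomes a
direct sum of copies of $\fs$.

Let $\fh$ be a proper subalgebra of this sum. If the projection of $\fh$ to some
summand is not onto, then $\fh$ has codimension at least $c(G)$. Otherwise,
choose a summand which is not contained in $\fh$. Its intersection with $\fh$ is
an ideal of the summand and hence zero. So $\fh$ has codimension at least
$\dim\fs\geq c(G)$.
\end{proof}

\section{Almost invariant partitions}\label{secpart}
Let $\Gamma$ act ergodically on a standard probability space $(Z,\mu)$,
preserving $\mu$. If $\cQ$ is a countable measurable partition, we write
$\cQ(z)$ for the cell containing~$z$. We call $\cQ$ \emph{invariant} if
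$\Gamma$ permutes its cells. By ergodicity, $\Gamma$ then permutes the non-null
cells transitively, so that they have equal measure. Invariant null sets will be
discarded without comment.

\begin{la}\label{round}
Let $(\cQ_k)$ be a sequence of countable measurable partitions of $Z$ such
that, for each $\gamma\in\Gamma$ and almost all $z$,
\begin{equation}\label{almost}
\frac{\mu\big(\cQ_k(z)\cap\gamma^{-1}\cQ_k(\gamma z)\big)}
{\sqrt{\mu(\cQ_k(z))\,\mu(\cQ_k(\gamma z))}}\to 1\quad\mbox{as $k\to\infty$.}
\end{equation}
Then, for large $k$, there are finite invariant partitions $\cR_k$ and
measurable sets $Z_k$ with $\mu(Z_k)\to1$, such that $\cR_k$ and $\cQ_k$ induce
the same partition of~$Z_k$.
\end{la}
\begin{proof}
The vectors $e_Q:=\mu(Q)^{-1/2}1_Q$, for non-null $Q\in\cQ_k$, are orthonormal
in $L^2(Z)$. Define a unit vector $\phi_k\in L^2(Z;L^2(Z))=L^2(Z\times Z)$ by
$\phi_k(z):=e_{\cQ_k(z)}$. For the diagonal action,
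$\langle\gamma^{-1}\phi_k,\phi_k\rangle$ is the integral of the quotient in
(\ref{almost}), and thus tends to $1$. By (\ref{kazh}), the vectors
$\psi_k:=\phi_k^\Gamma$ satisfy $\|\psi_k-\phi_k\|\to0$. Hence the sets
\[
Z_k:=\{z\in Z\colon\|\psi_k(z)-\phi_k(z)\|<1/5\}
\]
have measure tending to $1$. Fix $k$ with $\mu(Z_k)>1/2$. The map
$\psi_k\colon Z\to L^2(Z)$ is equivariant, so $\pi:=(\psi_k)_*\mu$ is an ergodic
invariant measure on $L^2(Z)$. Let $\Omega$ be its support.

\emph{$\Omega$ is compact and homogeneous.} Let $\rho>0$. By ergodicity, the
measure of the open $\rho$-ball around $\xi$ has the same positive value for
$\pi$-almost all $\xi$. These $\xi$ are dense in $\Omega$, and a
$2\rho$-separated set of them has bounded cardinality. So $\Omega$ is totally
bounded and thus compact. Let $J$ be the closure of the image of $\Gamma$ in the
compact group of isometries of $\Omega$. The distance to a given $J$-orbit is a
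continuous invariant function, hence constant, hence zero. Therefore $J$ is
transitive on $\Omega$, and $\pi$ is the image of its Haar measure under each
orbit map.

\emph{There is a gap in the distances.} The set $U$ of all points of $\Omega$ at
distance less than $1/5$ from some $e_Q$ has measure greater than $1/2$. Given
$\xi,\xi'\in\Omega$, we can therefore find $j\in J$ with $j\xi,j\xi'\in U$. It
follows that
\[
\|\xi-\xi'\|<2/5\quad\mbox{or}\quad\|\xi-\xi'\|>\sqrt2-2/5>1.
\]
Hence the first alternative defines an invariant equivalence relation on
$\Omega$. Its classes are open, and so are finite in number. Let $\cR_k$
consist of their preimages under $\psi_k$. For $z,z'\in Z_k$, we have
$\|\psi_k(z)-\psi_k(z')\|<2/5$ if and only if $\phi_k(z)=\phi_k(z')$, as
required.
\end{proof}

\section{Structure of invariant measures}\label{secstruc}
In this section, we prove Theorem~\ref{struc}. Put $V:=(\Z/p^2\Z)^d$.

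\begin{defn}
Let $\cR_k$, $\cR_{k+1}$, $\cR_{k+2}$ be finite partitions, each refined by the
next, and let $B\in\cR_k$. By a \emph{subcell} of $B$ we mean a cell of
$\cR_{k+2}$ contained in $B$. A \emph{difference function on $B$} is a
$V$-valued function $\Delta$ on pairs of subcells such that
\begin{itemize}
\item[(a)] $\Delta(C,C'')=\Delta(C,C')+\Delta(C',C'')$; and
\item[(b)] for $i\in\{1,2\}$, we have $\Delta(C,C')\in p^iV$ if and only if $C$
and $C'$ lie in the same cell of $\cR_{k+i}$.
\end{itemize}
\end{defn}

\begin{prop}\label{tower}
Let $\nu$ be an ergodic $\Gamma$-invariant probability measure on $M$. There are
an ergodic extension $(Z,\mu)$ of $(M,\nu)$ and finite invariant partitions
$\cR_k$ of $Z$, for $k\geq k_0$, such that:
\begin{itemize}
\item[\rm(a)] $\cR_{k+1}$ refines $\cR_k$, and the $\cR_k$ generate the
$\sigma$-algebra of $Z$ modulo null sets.
\item[\rm(b)] Each $B\in\cR_k$ carries a difference function which is invariant
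under the stabilizer of $B$ in $\Gamma$.
\end{itemize}
\end{prop}
\begin{proof}
Take $\Lambda(x)$ as in Lemma~\ref{field}. Let $Z$ be the set of pairs
$z=(x,\theta)$, where $\theta\colon\Lambda(x)/p^2\Lambda(x)\to V$ is an
isomorphism. Let $\Gamma$ act by
$\gamma(x,\theta):=(\gamma x,\theta\circ\gamma'(x)^{-1})$. The fibres of
$Z\to M$ are finite, so $\nu$ lifts to an ergodic invariant probability measure
$\mu$.

Call $\tau(z):=(\Lambda(x),\theta)$ the \emph{type} of $z$. There are countably
many types. Define $\cQ_k(z)$ as the set of all $\tilde z=(\tilde x,\theta)$ of
the same type as $z$ with $\tilde x-x\in p^k\Lambda(x)$. For such $\tilde z$,
put
\[
\delta_k(z,\tilde z):=\theta\big(p^{-k}(\tilde x-x)\big)\in V.
\]
On each cell of $\cQ_k$, we then have
\begin{equation}\label{deltaprop}
\begin{array}{l}
\delta_k(z_1,z_3)=\delta_k(z_1,z_2)+\delta_k(z_2,z_3),\\[1mm]
\delta_k(z_1,z_2)\in p^iV\ \Leftrightarrow\ \cQ_{k+i}(z_1)=\cQ_{k+i}(z_2)
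\qquad(i=1,2).
\end{array}
\end{equation}

\emph{Step 1: Almost invariance.}
Fix $\gamma\in\Gamma$. Let $T(z)$ be the set of all $\tilde z$ with
$\tau(\tilde z)=\tau(z)$ and $\tau(\gamma\tilde z)=\tau(\gamma z)$. These sets
form a countable partition. By Lemma~\ref{ball}, for each $z$ and all $k$
beyond a bound depending on $z$,
\begin{equation}\label{exact}
\begin{array}{l}
\cQ_k(z)\cap T(z)=\gamma^{-1}\cQ_k(\gamma z)\cap T(z),\quad\mbox{and}\\[1mm]
\delta_k(\gamma z,\gamma\tilde z)=\delta_k(z,\tilde z)\quad
\mbox{for all $\tilde z$ in this set.}
\end{array}
\end{equation}
Both $(\cQ_k)$ and $(\gamma^{-1}\cQ_k)$ are refining sequences which separate
points. By the martingale convergence theorem, for almost all $z$, the
proportion of $T(z)$ in $\cQ_k(z)$ tends to $1$, and so does its proportion in
$\gamma^{-1}\cQ_k(\gamma z)$. Together with (\ref{exact}), this gives
(\ref{almost}). Let $\cR_k$ and $Z_k$ be as in Lemma~\ref{round}.

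Let $W_k(\gamma)$ be the set of all $z$ for which (\ref{exact}) holds and $T(z)$
fills more than half of $\cQ_k(z)$. Then $\mu(W_k(\gamma))\to1$. Two points
$z,\tilde z\in W_k(\gamma)$ in the same cell of $\cQ_k$ satisfy
$T(z)=T(\tilde z)$, and hence
\begin{equation}\label{pres}
\delta_k(\gamma z,\gamma\tilde z)=\delta_k(z,\tilde z).
\end{equation}

\emph{Step 2: Proof of} (a).
Put $Z_k^*:=Z_k\cap Z_{k+1}\cap Z_{k+2}$, and take $k$ so large that
$\mu(Z_k^*)>1/2$. Some cell $C\in\cR_{k+1}$ has more than half of its measure in
$Z_k^*$. The set $C\cap Z_k^*$ lies in one cell of $\cQ_{k+1}$, and therefore in
one cell of $\cR_k$. Now the common refinement of $\cR_k$ and $\cR_{k+1}$ is
invariant, so its non-null cells all have the same measure. This measure exceeds
$\mu(C)/2$. Hence the common refinement is $\cR_{k+1}$.

Each measurable set is a limit in measure of sets $E_k$ which are unions of
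cells of $\cQ_k$. On $Z_k$, the set $E_k$ agrees with a union of cells of
$\cR_k$. So the $\cR_k$ generate.

\emph{Step 3: Proof of} (b).
All cells of $\cR_k$ have the same number $b_k$ of subcells. Some $B\in\cR_k$
has more than half of its measure in $Z_k^*$, so more than $b_k/2$ of its
subcells meet $Z_k^*$. These correspond to distinct cells of $\cQ_{k+2}$ within
one cell of $\cQ_k$. Therefore $b_k<2p^{2d}$.

Let $Z_k^{**}$ be the set of all $z\in Z_k^*$ such that $z\in W_k(\gamma)$ and
$\gamma z\in Z_k^*$ for each $\gamma\in S$. Call $B\in\cR_k$ \emph{good} if each
of its subcells meets $Z_k^{**}$. The proportion of cells which are not good is
at most $b_k\,\mu(Z\setminus Z_k^{**})$, and this tends to $0$. For good $B$,
put
\[
\Delta_B(C,C'):=\delta_k(z,z'),\quad\mbox{where $z\in C\cap Z_k^*$ and
$z'\in C'\cap Z_k^*$.}
\]
By (\ref{deltaprop}), this is a well-defined difference function. If
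$\gamma\in S$ and both $B$ and $\gamma B$ are good, then
$\Delta_{\gamma B}(\gamma C,\gamma C')=\Delta_B(C,C')$. To see this, choose
$z,z'\in Z_k^{**}$ and use (\ref{pres}).

The group $\Gamma$ acts on the finite set of all pairs $(B,\Delta)$, where
$B\in\cR_k$ and $\Delta$ is a difference function on $B$. We have shown that the
subset $\Sigma:=\{(B,\Delta_B)\colon B\mbox{ good}\}$ satisfies
$|\gamma\Sigma\setminus\Sigma|=o(|\Sigma|)$ as $k\to\infty$, for $\gamma\in S$.
Applying (\ref{kazh}) to $1_\Sigma$, we find that
\[
\sum_O\frac{|O\cap\Sigma|^2}{|O|}=\|1_\Sigma^\Gamma\|^2\geq(1-o(1))\,|\Sigma|,
\]
where $O$ runs through the $\Gamma$-orbits. For large $k$, some orbit therefore
satisfies $|O|<2|O\cap\Sigma|\leq2|\cR_k|$. The equivariant map $O\to\cR_k$ is
onto and has fibres of equal size, so it is bijective. Hence the stabilizer of
$B$ fixes the unique pair $(B,\Delta)\in O$.
\end{proof}

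\noindent{\bf Proof of Theorem~\ref{struc}.}
(a) We retain the notation of Proposition~\ref{tower}. Let $L$ be the closure of
the image of $\Gamma$ in $\prod_{k\geq k_0}\Sym(\cR_k)$. Choose cells
$C_k\in\cR_k$ with $C_{k+1}\sub C_k$. Let $L_k\sub L$ be the stabilizer of
$C_k$, and put $H_0:=\bigcap_kL_k$. By Proposition~\ref{tower}\,(a), the space
$(Z,\mu)$ is isomorphic to $\varprojlim\cR_k=L/H_0$ with Haar measure. The
$\sigma$-algebra of the factor $(M,\nu)$ is $\Gamma$-invariant, hence
$L$-invariant by density. So $(M,\nu)\cong L/H$ for a closed subgroup
$H\supseteq H_0$.

Let $\Delta$ be an invariant difference function on $C_k$. Each element of $L$
acts on $\cR_{k+2}$ like some element of $\Gamma$, so $L_k$ preserves $\Delta$.
Therefore
\[
\rho_k\colon L_k\to V,\qquad l\mapsto\Delta(C_{k+2},lC_{k+2})
\]
is a homomorphism, and $\rho_k^{-1}(p^iV)=L_{k+i}$ for $i\in\{1,2\}$. This has
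two consequences:
\begin{eqnarray}
&&\mbox{$L_{k+1}$ is normal in $L_k$, and $L_k/L_{k+1}$ embeds in
$(\Z/p\Z)^d$;}\label{index}\\
&&\mbox{if $l\in L_k\setminus L_{k+1}$, then
$l^p\in L_{k+1}\setminus L_{k+2}$.}\label{power}
\end{eqnarray}
By (\ref{index}) and transitivity, the stabilizer of any cell of $\cR_k$ acts
through a $p$-group on the cells of $\cR_{k+1}$ inside it. By induction on $k$,
the kernel of $L\to\Sym(\cR_{k_0})$ acts on each $\cR_k$ through a $p$-group.
It is thus an open pro-$p$ subgroup.

(b) By Lemma~\ref{csp}, $L$ is a $p$-adic Lie group. It suffices to show that
$e:=\dim(L/H_0)$ is at most $d$, and we may assume that $e>0$. Choose a small
compact open subgroup $\fm$ in a vector space complement to $\Lie(H_0)$, such
that $\exp(\fm)\sub L_{k_0}$ and $\xi\mapsto\exp(\xi)H_0$ is an analytic
diffeomorphism from $\fm$ onto an open set $U\sub L/H_0$.

The function $N(l):=\max\{k\colon l\in L_k\}$ is finite and locally constant on
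$L_{k_0}\setminus H_0$. Hence $N\circ\exp$ has an upper bound $b$ on the compact
set $\fm\setminus p\fm$. By (\ref{power}), we have
$N(\exp(p\xi))=N(\exp\xi)+1$ for $0\neq\xi\in\fm$. Thus
\[
\exp(\xi)\in L_k\quad\Rightarrow\quad\xi\in p^{k-b}\fm.
\]
For large $k$, we have $L_k/H_0\sub U$ by compactness. In the chart $\fm$, Haar
measure on $L/H_0$ has a bounded density. So $L_k/H_0$ has measure
$O(p^{-ke})$. But this measure is $[L:L_k]^{-1}$, which is at least a positive
constant times $p^{-kd}$, by (\ref{index}). Hence $e\leq d$.\done

\section{Construction of invariant measures}\label{secexist}
In this section, we prove Theorem~\ref{exist}.

\begin{numba}
Assume that $d<r$, and let $Y\sub M$ be non-empty, closed and invariant. Let
$X_Y\sub X$ be the image of $G\times Y$, and let $A\cong\R^r$ be the identity
component of a maximal split torus of $G$. The probability measures on $X_Y$
which project to Haar measure on $G/\Gamma$ form a non-empty, weakly compact
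convex set. The abelian group $A$ fixes one of them. By Moore's theorem
\cite[Theorem 2.2.6]{Zi1}, $A$ is ergodic on $G/\Gamma$. Passing to an ergodic
component, we thus obtain an $A$-invariant, $A$-ergodic probability measure
$\lambda$ on $X_Y$ which projects to $m_F$.
\end{numba}

We shall see that $\lambda$ is $G$-invariant.

\begin{la}\label{zero}
There is $a\in A\setminus\{1\}$ such that
$|n|^{-1}\log^+\|D(a^n,\cdot)\|\to0$ in $L^1(\lambda)$ as $n\to\pm\infty$.
\end{la}
\begin{proof}
Let $a_1,\ldots,a_r$ be a basis of $A$. In view of (\ref{integ}), the
multiplicative ergodic theorem over local fields applies to each $a_j$
(see \cite{Ra1}, \cite[Chapter~V]{Mar}). Since $A$ is abelian, the resulting
splittings are $A$-equivariant, and the exponents are constant by ergodicity.
Applying the theorem successively to the summands, we get a measurable
$A$-equivariant splitting $\Q_p^d=\bigoplus_iE_i(z)$ with at most $d$ summands,
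and linear forms $\chi_i\colon A\to\R$, such that almost everywhere
\begin{equation}\label{osel}
\log\|D(a_j^n,z)|_{E_i(z)}\|=n\chi_i(a_j)+o(|n|)\quad\mbox{as $n\to\pm\infty$.}
\end{equation}
As $d<r$, there is $a=\prod_ja_j^{t_j}\neq1$ in the kernel of all $\chi_i$.
Write $a^n=h_n\prod_ja_j^{\lfloor nt_j\rfloor}$, where the $h_n$ stay in a
compact set.

The family $\sigma(h_n,\cdot)$ is tight, since it takes only finitely many
values when $g$ and $h_n\cdot g$ are confined to a compact subset of $G$. Now use
the cocycle identity, (\ref{osel}) and the $A$-invariance of $\lambda$. They
show that $|n|^{-1}\log^+\|D(a^n,z)|_{E_i(z)}\|\to0$ in probability, for each
$i$. The same then holds for the norm on all of $\Q_p^d$. These functions are
dominated by Birkhoff averages of the integrable functions
$\log^+\|D(a^{\pm1},\cdot)\|$. They are therefore uniformly integrable, and
converge in $L^1$.
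\end{proof}

The remaining arguments apply equally to $a$ and to $a^{-1}$.

\begin{la}\label{slow}
Let $\ve,\eta>0$. For all large $n$ and all $j\in\{0,\ldots,n\}$,
\[
\lambda\big\{(g,y)\colon\diam\big(\sigma(a^j,g)B(y,p^{-\ve n})\big)>\eta\big\}
<\eta.
\]
\end{la}
\begin{proof}
By Lemma~\ref{zero}, there is $q\geq1$ with
$\int\log^+\|D(a^q,\cdot)\|\,d\lambda<\eta\ve q/4$. By (\ref{liplim}),
(\ref{integ}) and dominated convergence, there is $\rho>0$ such that
\[
w(g,y):=\log^+\Lip\big(\sigma(a^q,g)|_{B(y,\rho)}\big)
\]
also has integral less than $\eta\ve q/4$. By Markov's inequality, we have
\[
\sum_{0\leq i<\lfloor n/q\rfloor}w(a^{qi}z)\leq\ve n/2
\]
outside a set of measure at most $\eta/2$. Take $z=(g,y)$ outside this set, and
assume that $p^{-\ve n/2}\leq\rho$. Induction on $i$ shows that
$\sigma(a^{qi},g)B(y,p^{-\ve n})$ has diameter at most $p^{-\ve n/2}$ whenever
$qi\leq n$.

Now write $j=qi+j'$ with $0\leq j'<q$. Outside a set of measure $\eta/4$, the
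Lipschitz constant of $\sigma(a^{j'},a^{qi}\cdot g)$ has a bound which is
independent of $n$ and $j$. The assertion follows.
\end{proof}

\begin{prop}\label{invpr}
Let $\xi\in\Lie(G)$ satisfy $\Ad(a)\xi=t\xi$ with $t>1$. Then $\lambda$ is
invariant under $\exp(\xi)$.
\end{prop}
\begin{proof}
Put $u_s:=\exp(s\xi)$, so that $au_s=u_{ts}a$. Let
$\omega=(\omega_1,\omega_2,\ldots)$ be independent uniform random variables in
$\{0,1\}$. Let $z=(g,y)$ have law $\lambda$ and be independent of $\omega$.
Define
\[
s_j:=\sum_{i\geq1}\omega_{j+i}\,t^{1-i}\quad\mbox{and}\quad
z_j=(g_j,y_j):=u_{-s_j}a^jz\qquad(j\geq0).
\]
The conditional law of $z_0$ given $\omega$ is $(u_{-s_0})_*\lambda$, and it
depends continuously on $\omega$. We shall prove that $z_0$ is independent of
$\omega$. Comparing $\omega=(0,0,\ldots)$ with $\omega=(1,0,\ldots)$ then gives
the assertion.

\emph{The process $(z_j)$.}
The joint law of $z_j$ and $(\omega_{j+1},\omega_{j+2},\ldots)$ does not depend
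on $j$. Since $m_F$ is $G$-invariant, $g_0$ is independent of $\omega$. From
$s_j=\omega_{j+1}+s_{j+1}/t$, we get
\[
u_{-s_j}a^ju_{s_0}=(au_{\omega_j})\cdots(au_{\omega_1}).
\]
Hence $g_j$ and $\gamma_j:=\sigma(u_{-s_j}a^ju_{s_0},g_0)$ are functions of
$g_0,\omega_1,\ldots,\omega_j$. Moreover, $y_j=\gamma_jy_0$ and
\[
\gamma_j=\sigma(u_{-s_j},a^j\cdot g)\,\sigma(a^j,g)\,\sigma(u_{s_0},g_0).
\]
The laws of the two outer factors do not depend on $j$, so their Lipschitz
constants form tight families. Write $P_k(x):=B(x,p^{-k})$. Fix $\ve>0$ and an
integer $k_1\geq 0$, and put $k:=\lceil2\ve n\rceil$. By Lemma~\ref{slow},
\begin{equation}\label{predict}
\gamma_jP_k(y_0)\sub P_{k_1}(y_j)\quad\mbox{with probability $1-o(1)$}
\end{equation}
as $n\to\infty$, uniformly for $0\leq j\leq n$.

\emph{Counting information.}
Fix $q\geq1$, and split $\omega$ into blocks
$\beta_i:=(\omega_{iq+1},\ldots,\omega_{iq+q})$, for $i\geq0$. Writing $I$ for
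mutual information, put
\[
I_0:=I\big(\beta_0;\,g_0,P_{k_1}(y_0)\big).
\]
Let $N:=\lfloor n/q\rfloor$. The variable $P_k(y_0)$ takes at most $p^{dk}$
values, and $\beta_i$ is independent of $(g_0,\beta_0,\ldots,\beta_{i-1})$. The
chain rule therefore gives
\begin{eqnarray}
dk&\geq&I\big(\beta_0,\ldots,\beta_{N-1};\,P_k(y_0)\,\big|\,g_0\big)\notag\\
&=&\sum_{i=0}^{N-1}I\big(\beta_i;\,g_0,\beta_0,\ldots,\beta_{i-1},P_k(y_0)\big).
\label{chain}
\end{eqnarray}
The variables after the semicolon in the $i$-th summand determine $g_{iq}$ and
$\gamma_{iq}$. Having chosen a point in each ball, they also determine
$P:=P_{k_1}(\gamma_{iq}x)$, where $x$ is the chosen point of $P_k(y_0)$. By
(\ref{predict}), we have $P=P_{k_1}(y_{iq})$ with probability $1-o(1)$. Since
$k_1$ is fixed, Fano's inequality shows that the conditional entropy of
$P_{k_1}(y_{iq})$ given $P$ is $o(1)$. Hence the $i$-th summand is at least
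\[
I(\beta_i;\,g_{iq},P)\geq I\big(\beta_i;\,g_{iq},P_{k_1}(y_{iq})\big)-o(1)
=I_0-o(1),
\]
uniformly in $i$. Dividing (\ref{chain}) by $N$ and letting $n\to\infty$, we
obtain $I_0\leq2dq\ve$. Thus $I_0=0$. As $q$ and $k_1$ were arbitrary, $\omega$
is independent of $(g_0,y_0)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{exist}.}
The map $\Ad(a)$ is diagonalizable with positive eigenvalues, and is not the
identity. Its eigenspaces for the eigenvalues other than $1$ generate a
subalgebra which is a non-zero ideal, and hence all of $\Lie(G)$. Applying
Proposition~\ref{invpr} to $a$ and $a^{-1}$, we see that the stabilizer of
$\lambda$, which is a closed subgroup, equals $G$.

Now lift $\lambda$ to $G\times Y$. Being left invariant, the lift is the product
of Haar measure and a probability measure $\nu$ on $Y$. It is also invariant
under $(g,y)\mapsto(g\gamma^{-1},\gamma y)$. Since $G$ is unimodular, $\nu$ is
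$\Gamma$-invariant.\done

\section{Finite orbits and finite actions}\label{secfin}
In this section, $\Gamma$ has the CSP and $d<c(G)$.

\begin{la}\label{thurston}
If $x\in M$ has a finite orbit, then a subgroup of finite index in $\Gamma$ fixes
a neighbourhood of $x$ pointwise.
\end{la}
\begin{proof}
The stabilizer $\Gamma_x$ is a lattice with the CSP. Apply Lemma~\ref{field} to
the uniform measure on the orbit. It shows that the representation
$\gamma\mapsto\gamma'(x)$ of $\Gamma_x$ preserves a $\Z_p$-lattice. So the
closure $L$ of its image is a compact subgroup of $\GL_d(\Q_p)$. For each vector
in $\Q_p^d$, the annihilator in $\Lie(L)$ is a subalgebra of codimension at most
$d$. By Lemma~\ref{csp}, it is all of $\Lie(L)$. Hence $\Lie(L)=0$, and
$\Gamma_1:=\{\gamma\in\Gamma_x\colon\gamma'(x)=1\}$ has finite index in $\Gamma$.

Let $S_1$ be a finite symmetric generating set of $\Gamma_1$. Suppose that there
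are points $x_n\to x$ which are not fixed by $\Gamma_1$. Choose $t_n\in\Q_p$
with $|t_n|=\max_{\gamma\in S_1}\|\gamma x_n-x_n\|$, and put
$v_n(\gamma):=(\gamma x_n-x_n)/t_n$ for $\gamma\in\Gamma_1$. Strict
differentiability of $\gamma_1$ at $x$ gives
\[
v_n(\gamma_1\gamma_2)=v_n(\gamma_1)+v_n(\gamma_2)+o(\|v_n(\gamma_2)\|)
\quad\mbox{as $n\to\infty$.}
\]
By induction on the word length, each sequence $(v_n(\gamma))_n$ is bounded. A
subsequence of $(v_n)$ therefore converges pointwise to a homomorphism
$v\colon\Gamma_1\to\Q_p^d$ with $\max_{\gamma\in S_1}\|v(\gamma)\|=1$. This is
impossible, because $\Gamma_1$ has finite abelianization.
\end{proof}

\begin{prop}\label{dich}
The set $M_0$ of points with finite orbit is open and closed in $M$, and
$\Gamma$ acts on it through a finite group. Every invariant probability measure
on $M$ is concentrated on $M_0$.
\end{prop}
\begin{proof}
Let $U_j$ be the interior of $\{x\in M\colon|\Gamma x|\leq j\}$. By
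Lemma~\ref{thurston}, we have $M_0=\bigcup_jU_j$, so $M_0$ is open.

An ergodic invariant measure is isomorphic to Haar measure on some $L/H$ with
$\dim(L/H)\leq d<c(G)$, by Theorem~\ref{struc}. Lemma~\ref{csp} shows that
$\Lie(H)=\Lie(L)$, so $L/H$ is finite. By ergodic decomposition, all invariant
probability measures are concentrated on $M_0$.

Suppose that there were finite orbits whose cardinalities tend to infinity. A
weak limit of the uniform measures on them would be an invariant probability
measure which vanishes on each $U_j$. We have just excluded this. So the finite
orbits have bounded cardinality. A finitely generated group has only finitely
many subgroups of each finite index. Hence $M_0$ is the fixed point set of a
single subgroup of finite index, and is thus closed.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Since $r\leq c(G)$, Proposition~\ref{dich} applies in both cases, and we need
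only show that $M=M_0$. In case (a), the closed invariant set $M\setminus M_0$
carries no invariant probability measure, so it is empty by
Theorem~\ref{exist}. In case (b), $M\setminus M_0$ is an open null set for a
measure of full support, so it is empty as well.\done

\section{Sharpness of the hypotheses}\label{secex}
The first example shows that the bound $c(G)$ cannot be increased.

\begin{example}\label{exflag}
For infinitely many primes $p$, there is an embedding $\K\to\Q_p$ under which
$\bG$ splits. Then $\bG(\Q_p)$ acts analytically, with finite kernel, on a flag
manifold $N$ of dimension $c(G)$. A subgroup $\Gamma_0\sub\Gamma$ of finite
index embeds in a compact subgroup of $\bG(\Q_p)$. Averaging over this compact
group gives a $\Gamma_0$-invariant probability measure of full support on $N$.
The induced action of $\Gamma$ on $\Gamma\times_{\Gamma_0}N$, a finite disjoint
union of copies of $N$, has infinite image and preserves a measure of full
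support.
\end{example}

For the other examples, let $\Gamma\sub\SL_n(\Z)$ be the principal congruence
subgroup of level $p$, where $n\geq3$. Its closure in $\SL_n(\Z_p)$ is a pro-$p$
group.

\begin{example}
Theorem~\ref{main} fails for bi-Lipschitz maps. The group $\Gamma$ has a
descending chain of normal subgroups with trivial intersection, each of index
$p$ in its predecessor. The inverse limit of the quotients, with its natural
ultrametric, is isometric to $\Z_p$. So $\Gamma$ acts faithfully on $\Z_p$ by
isometries.
\end{example}

\begin{example}
Theorem~\ref{main} also fails over local fields of characteristic $p$. By
Camina's theorem \cite{Cam}, each countably based pro-$p$ group embeds in the
group $T+T^2{\mathbb F}_p[[T]]$ under composition. The latter acts faithfully by
analytic diffeomorphisms on $t\,{\mathbb F}_p[[t]]$. Hence $\Gamma$ acts
faithfully on a compact $1$-dimensional analytic manifold over
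${\mathbb F}_p(\!(t)\!)$. The step of our proof which has no analogue here is
(\ref{power}).
\end{example}

\end{document}
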